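\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Optimal bounds for dynamical Green's functions]{The optimal lower bound for average values of dynamical Green's functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the asymptotically optimal constant in Baker's $N\log N$ bound for the Green's function of a rational map of degree $d$ is $\max(L,0)/\log d$, where $L$ is the Lyapunov exponent. When $L>0$, we show that the next term is $N$ times a continuous periodic function of $\log N$.
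\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Let $K$ be an algebraically closed field, complete with respect to a nontrivial absolute value. In the archimedean case we take $K=\CC$ with its usual absolute value. Up to a power of the absolute value, every valued field embeds in such a $K$, so our lower bounds apply to all valued fields. Fix $\varphi\in K(T)$ of degree $d\geq2$, with normalized Arakelov-Green's function $g=g_\varphi$, canonical measure $\mu$ and Lyapunov exponent $L=L(\varphi)\in[-\infty,\infty)$ (see \S\ref{Defs}). We study the quantities
\[
E_N=\inf_{z_1,\ldots,z_N\in\PP^1(K)}\ \sum_{i\neq j}g(z_i,z_j).
\]
Baker \cite{Baker} proved that $E_N\geq -CN\log N$ for some $C=C(\varphi,K)$. Our main result gives the true size of $E_N$:

\begin{theorem}\label{Main}
For every $K$ and every $\varphi$,
\[
\lim_{N\to\infty}\frac{E_N}{N\log N}=-\frac{\max(L,0)}{\log d}.
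\]
More precisely:
\begin{itemize}
\item[(a)] Suppose $L>0$, as is always the case over $\CC$. There are a continuous function $\Phi:\RR\to\RR$ of period $1$ and a constant $C$ such that any $N\geq2$ distinct points of $\PP^1(K)$ satisfy
\begin{equation}\label{MainIneq}
\sum_{i\neq j}g(z_i,z_j)\geq-\frac{L}{\log d}\,N\log N+\Phi(\log_dN)\,N-C\log N,
\end{equation}
and such that
\[
E_N=-\frac{L}{\log d}\,N\log N+\Phi(\log_dN)\,N+o(N).
\]
\item[(b)] Suppose that $L<0$, or that $L=0$ and the residue characteristic is $0$ or greater than $d$. Then $\tau=\int g(x,x)\,d\mu(x)$ is finite, and $E_N=-\tau N+o(N)$.
\item[(c)] Suppose $L=0$. Then $\sigma=\lim_n n^{-1/2}\|\log(\varphi^n)^\#\|_{L^2(\mu)}$ exists, where $\#$ denotes the chordal derivative, and
\[
E_N=-\bigl(\sigma\sqrt{2/\pi}+o(1)\bigr)\,N\sqrt{\log_dN}.
\]
\end{itemize}
\end{theorem}

The examples in \S\ref{Examples} show that the term $C\log N$ in (\ref{MainIneq}) cannot be dropped, that $\Phi$ can be nowhere differentiable, and that $\sigma$ can be positive. We do not have a closed formula for $\Phi$ in general. The theorem also leaves the order of $E_N$ open when $L=\sigma=0$ and the residue characteristic lies between $2$ and $d$, although Theorem~\ref{Tree} still expresses $E_N$ up to $O(N)$ in that case.

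\medskip

Let us compare this with earlier work. The prototype is Mahler's discriminant inequality \cite{Mahler}, which gives $E_N=-N\log N$ for $\varphi(T)=T^2$ over $\CC$. Elkies proved an analogue on compact Riemann surfaces \cite[\S VI.5]{Lang}. Benedetto \cite{Benedetto} treated points in the filled Julia set of a polynomial, and his non-archimedean examples show that the order $N\log N$ can be attained. Baker's theorem covers all rational maps, with a constant that depends on the radius of the homogeneous filled Julia set. Looper \cite{Looper} has extended it to higher dimension.

The best general constant we know of is due to Okuyama \cite{OkMahler}, who refined a method of Favre and Rivera-Letelier \cite{FRL06}. He showed that $E_N\geq-\alpha^{-1}N\log N-O(N)$ if the potential of $\mu$ is H\"older continuous with exponent $\alpha\leq1$. This is sharp in certain examples. However, $\alpha$ is dictated by the worst point of the Julia set, whereas $L$ describes a typical point. For $T^2-2$ over $\CC$, that bound gives the constant $2$ and the truth is $1$.

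For complex polynomials with connected Julia set, the leading term $-N\log N$ already follows from Pommerenke's estimates for continua \cite{Pommerenke}. Outside dynamics, B\'etermin and Sandier \cite{BS} proved the existence of a term of order $N$ for the round sphere. Their work concerns measures with a regular density, while $\mu$ is usually singular.

\medskip

Over $\CC$, Ma\~n\'e's formula \cite{Mane} reads $L/\log d=1/\dim_H\mu$. The optimal constant is thus the reciprocal of the Hausdorff dimension of $\mu$. It is at least $1/2$, and by Zdunik's theorem \cite{Zdunik} it equals $1/2$ exactly for Latt\`es maps.

\subsection{Definition and properties of $g_\varphi$ and $L(\varphi)$}\label{Defs}

Give $K^2$ the Euclidean norm if $K=\CC$ and the maximum norm otherwise, and put $\epsilon_K=1$ or $0$ accordingly. We use the same letter for a point of $\PP^1(K)$ and a lift of it to $K^2$. Let $[z,w]=|z\wedge w|/(\|z\|\|w\|)$ be the chordal distance, and put $g_0=-\log[\cdot,\cdot]\geq0$. Choose a homogeneous lift $F$ of $\varphi$ with $|\Res(F)|=1$, and set
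\[
\hat H(z)=\lim_{n\to\infty}d^{-n}\log\|F^n(z)\|,\qquad h(z)=\hat H(z)-\log\|z\|,\qquad\theta=\sup|h|.
\]
Exponents on $F$ and $\varphi$ denote iterates. The Green's function is
\[
g(z,w)=g_0(z,w)+h(z)+h(w)\geq-2\theta.
\]
It is invariant under conjugation, and neither $g$ nor $h$ changes when $\varphi$ is replaced by an iterate. For $z,w\in K$ we have
\begin{equation}\label{Affine}
g(z,w)=-\log|z-w|+G(z)+G(w),\qquad G=g_0(\cdot,\infty)+h.
\end{equation}

We recall some standard facts from \cite[Chapters 4, 9, 10]{BR} and \cite{FRL10}. Let $\sP$ be the Berkovich projective line, which is $\PP^1(\CC)$ if $K=\CC$. It is a compact Hausdorff space in which $\PP^1(K)$ is dense. The function $h$ extends continuously to $\sP$. The kernels $g_0$ and $g$ extend to symmetric functions $\sP\times\sP\to(-\infty,\infty]$ which are lower semicontinuous, and continuous in each variable separately.

By a \emph{divisor} we mean a finite sum of points, repetitions allowed, viewed also as a measure. It is \emph{reduced} if its points are distinct. Divisors lie in $\PP^1(K)$ unless we say otherwise. Write
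\[
\la\nu,\nu'\ra=\iint g\,d\nu\,d\nu',\qquad D(z_1+\cdots+z_N)=\sum_{i\neq j}g(z_i,z_j),
\]
and put $E_0=E_1=0$. The canonical measure $\mu$ is an ergodic Radon probability measure on $\sP$ with $\varphi_*\mu=\mu$ and $\varphi^*\mu=d\cdot\mu$. For all $x,y\in\sP$,
\begin{equation}\label{Adj}
\la x,\mu\ra=0,\qquad\la\varphi^*x,y\ra=g(x,\varphi(y)).
\end{equation}
By continuity and density, the first identity gives
\begin{equation}\label{Select}
\inf_{w\in\PP^1(K)}\la A,w\ra\leq0\quad\text{for every divisor }A.
\end{equation}
If $K$ is non-archimedean and $\zeta$ is the Gauss point, the measures $\omega_n=d^{-n}(\varphi^n)^*\zeta$ converge weakly to $\mu$. Since $g_0(\cdot,\zeta)=0$, they satisfy
\begin{equation}\label{OmegaPot}
\la x,\omega_n\ra=d^{-n}\bigl(h(\varphi^n(x))+h(\zeta)\bigr).
\end{equation}

Finally, the chordal derivative $\varphi^\#(z)=\lim_{w\to z}[\varphi(z),\varphi(w)]/[z,w]$ extends continuously to $\sP$, and the \emph{Lyapunov exponent} is
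\[
L(\varphi)=\int\log\varphi^\#\,d\mu.
\]
We have $L(\varphi^n)=nL(\varphi)$, and $L=-\infty$ exactly when $\varphi$ is inseparable.

\subsection{Application to the homogeneous transfinite diameter}

Let $K_F=\{\hat H\leq0\}\subset K^2$ be the filled Julia set of $F$, and let
\[
d_N^0(K_F)=\sup_{z_1,\ldots,z_N\in K_F}\prod_{i\neq j}|z_i\wedge z_j|^{1/N(N-1)}.
\]
With our normalization of $F$, the formula of DeMarco \cite{DeMarco} and Baker--Rumely \cite{BR06} says that $d^0_N(K_F)\to1$. Scaling each $z_i$ so that $\hat H(z_i)$ is close to $0$ shows that $N(N-1)\log d_N^0(K_F)=-E_N$. Theorem~\ref{Main} therefore gives the rate of convergence:

\begin{corollary}
We have $\displaystyle\lim_{N\to\infty}\frac{N}{\log N}\log d^0_N(K_F)=\frac{\max(L,0)}{\log d}$.
\end{corollary}

\section{Discussion and proof of the main estimates}

\subsection{A uniform version of Theorem~\ref{Main}}

We first determine $E_N$ up to $O(N)$, with control of the dependence on $\varphi$. Below, $C_d$ denotes an effective constant which depends only on $d$ and may change from line to line.

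\begin{theorem}\label{Uniform}
Suppose that $K=\CC$, or that the residue characteristic of $K$ is $0$ or greater than $d$. Then for all $N\geq2$,
\[
\left|E_N+LN\log_dN\right|\leq C_d(\theta+\epsilon_K)N.
\]
\end{theorem}

Since $E_N$ and $L$ are conjugacy invariants, $\theta$ may be replaced here by its infimum over the conjugates of $\varphi$.

For non-archimedean $K$, let $\rho(x)=g_0(x,x)$ be the path distance from $\zeta$ to $x$. Then
\[
a_n=\int\rho\,d\omega_n
\]
is the mean distance from the Gauss point to its $n$th preimages. The following holds in every residue characteristic.

\begin{theorem}\label{Tree}
If $K$ is non-archimedean, $n\geq1$ and $d^{n-1}<N\leq d^n$, then $|E_N+Na_n|\leq C_d\,\theta N$.
\end{theorem}

Here is an outline of the argument. Upper bounds for $E_N$ come from unions of fibers of iterates of $\varphi$. For the lower bound over $\CC$, we compare a given configuration with a random fiber by means of a Cauchy determinant. Like Mahler and Baker, we estimate a determinant by Hadamard's inequality, but we first shorten its rows using an area argument. Over a non-archimedean field, we write $D$ as an integral over a tree, and then study $a_n$ by means of a random walk. The function $\Phi$ is constructed in \S\ref{Linear}.

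\subsection{Preliminary estimates}

The quotient
\[
Q(z,w)=\frac{F(z)\wedge F(w)}{z\wedge w}
\]
is a polynomial of bidegree $(d-1,d-1)$. If $\varphi$ is separable, the form $Q(z,z)$ is nonzero. Its divisor $R=R_\varphi$, of degree $2d-2$, is the ramification divisor.

\begin{lemma}\label{Basic}
\begin{itemize}
\item[(a)] There is a number $\kappa$ with $0\leq\kappa\leq C_d(\theta+\epsilon_K)$ such that $\varphi$ is $e^\kappa$-Lipschitz for the chordal metric. In particular $L\leq\kappa$.
\item[(b)] There are $C>0$ and $0<\alpha\leq1$, depending on $\varphi$, such that $h$ is $\alpha$-H\"older on $\PP^1(K)$ and
\begin{equation}\label{Tail}
\int(g(a,\cdot)-t)^+\,d\nu\leq Ce^{-\alpha t}\qquad(a\in\PP^1(K),\ t\geq0).
\end{equation}
Here $\nu$ is $\mu$ or, if $K$ is non-archimedean, any of the $\omega_n$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The function $h_1=d^{-1}\log\|F\|-\log\|\cdot\|$ equals $h-d^{-1}h\circ\varphi$, so $|h_1|\leq2\theta$. Thus $\|F(z)\|\geq e^{-2d\theta}$ when $\|z\|=1$, and by Cauchy's estimates the coefficients of $F$ have absolute value at most $2^{d\epsilon_K}e^{2d\theta}$. The coefficients of $Q$ are integral quadratic forms in those of $F$. For unit vectors we have $[\varphi(z),\varphi(w)]/[z,w]=|Q(z,w)|/(\|F(z)\|\|F(w)\|)$, and (a) follows.

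(b) The function $h_1$ is bounded and Lipschitz. Choose $\alpha$ with $e^{\alpha\kappa}<d$. Then the functions
\[
h_n=h-d^{-n}h\circ\varphi^n=\sum_{j<n}d^{-j}h_1\circ\varphi^j
\]
and their limit $h$ are uniformly $\alpha$-H\"older. By (\ref{Adj}) and (\ref{OmegaPot}), the potential $P(z)=\int g_0(z,\cdot)\,d\nu$ differs from $-h$ or $-h_n$ by a constant.

Move $a$ to $0$ by a chordal isometry, and let $0<r\leq1$. Let $P_r$ be the mean of $P$ on the circle $|z|=r$ if $K=\CC$, and its value at the point of $\sP$ attached to the disc $|z|\leq r$ otherwise. Jensen's formula gives
\[
\int\log^+\frac r{|w|}\,d\nu(w)=P(0)-P_r+\frac{\epsilon_K}2\log(1+r^2)=O(r^\alpha).
\]
Since $g(0,w)\leq\log^+(1/|w|)+O(1)$, this implies (\ref{Tail}).
\end{proof}

The next lemma is a form of DeMarco's formula for the Lyapunov exponent \cite{DeMarco}. Closely related computations for fibers of iterates appear in \cite{OkFekete}.

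\begin{lemma}
Suppose $\varphi$ is separable. Then on $\sP$,
\begin{equation}\label{Der}
\log\varphi^\#+2h-2h\circ\varphi=L-\la R,\cdot\ra.
\end{equation}
If $w\in\PP^1(K)$ is not a critical value, then
\begin{equation}\label{Fiber}
D(\varphi^*w)=-\sum_{\varphi(y)=w}\bigl(\log\varphi^\#(y)+2h(y)-2h(w)\bigr)=-dL+\la\varphi_*R,w\ra.
\end{equation}
If $A$ is a reduced divisor of degree $N$ containing no critical value, then
\begin{equation}\label{Pull}
D(\varphi^*A)=dD(A)-dNL+\la\varphi_*R,A\ra.
\end{equation}
\end{lemma}

\begin{proof}
The left side of (\ref{Der}) is $\log|Q(z,z)|-(2d-2)\hat H(z)$. Factoring $Q(z,z)$, we see that it differs from $-\la R,z\ra$ by a constant. Integration against $\mu$ shows that the constant is $L$. If $\varphi(y)=w$, then by (\ref{Adj}),
\[
\la\varphi^*w-y,y\ra=\lim_{x\to y}\bigl(g(w,\varphi(x))-g(y,x)\bigr)=-\log\varphi^\#(y)-2h(y)+2h(w).
\]
Summing over $y$ and using (\ref{Der}) gives (\ref{Fiber}). Finally, (\ref{Pull}) follows because $\la\varphi^*w,\varphi^*w'\ra=d\,g(w,w')$.
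\end{proof}

\begin{lemma}\label{Add}
Suppose $L\geq0$. Then $E_N$ is non-increasing, and for integers $N,k\geq0$ and $0\leq b\leq d^k$,
\[
E_{N+b}\leq E_N-kbL+2Ld^k.
\]
\end{lemma}

\begin{proof}
Let $Z$ be reduced of degree $N$, and let $\psi=\varphi^j$ with $j\geq0$ (if $j=0$, put $R_\psi=0$). By (\ref{Fiber}),
\[
D(Z+\psi^*w)=D(Z)-jd^jL+\la\psi_*(R_\psi+2Z),w\ra.
\]
Hence (\ref{Select}) gives $E_{N+d^j}\leq E_N-jd^jL$. Apply this repeatedly along the base $d$ expansion $b=\sum_{j\leq k}c_jd^j$, and use
\begin{equation}\label{Digits}
\sum_{j\leq k}c_j(k-j)d^j\leq(d-1)\sum_{i\geq1}i\,d^{k-i}\leq2d^k.\qedhere
\end{equation}
\end{proof}

\subsection{Proof of Theorem~\ref{Uniform} over $\CC$}

The key step is the following lemma. Hadamard's inequality for a matrix with entries bounded by $1$ would give only $N^{N/2}$.

\begin{lemma}\label{Cauchy}
Suppose the closed discs $|z-y_j|\leq r_j$, for $1\leq j\leq N$, are pairwise disjoint and contain none of $z_1,\ldots,z_N\in\CC$. Then
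\[
\left|\det\left(\frac{r_j}{z_i-y_j}\right)_{i,j}\right|\leq36^N.
\]
\end{lemma}

\begin{proof}
We may assume all $r_j>0$. Put $f_j(z)=r_j/(z-y_j)$. The map $f=(f_1,\ldots,f_N)$ embeds $\PP^1(\CC)\smallsetminus\{y_1,\ldots,y_N\}$ as a closed complex curve $V\subset\CC^N$. Let $\Omega$ be the complement in $\PP^1(\CC)$ of the open discs. Then $f(\Omega)$ is connected, lies in the closed unit polydisc, and contains $0=f(\infty)$ and all the rows $f(z_i)$.

The area form of $V$ is $\sum_j|f_j'|^2\,dx\,dy$, and each $f_j$ is injective. So the part of $V$ in the polydisc of radius $2$ has area at most $4\pi N$. On the other hand, Lelong's inequality \cite[\S15]{Chirka} says that a closed complex curve has area at least $\pi$ in any Euclidean ball of radius $1$ centered on the curve.

Let $S\ni0$ be a maximal subset of $f(\Omega)$ with mutual distances at least $2$. The two area bounds give $\#S\leq4N$. The open balls of radius $2$ about the points of $S$ cover the connected set $f(\Omega)$. We can therefore join the points of $S$ by a tree whose edges have length at most $4$, and attach each $f(z_i)$ to it by an edge of length at most $2$. The resulting tree has length at most $18N$.

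Walk around this tree starting from $0$, using each edge twice, and renumber the $z_i$ in the order in which they are first visited. With $z_0=\infty$, we get
\[
\sum_{i=1}^N\|f(z_i)-f(z_{i-1})\|\leq36N.
\]
The matrix with rows $f(z_i)-f(z_{i-1})$ has the same determinant as the given one, up to sign. Hadamard's inequality and the inequality of arithmetic and geometric means finish the proof.
\end{proof}

\begin{proposition}\label{Complex}
If $K=\CC$ and $N=d^n$ with $n\geq1$, then
\[
E_N\geq-nNL-(23+20\theta)N.
\]
\end{proposition}

\begin{proof}
Let $Z$ be reduced of degree $N$, put $\psi=\varphi^n$, and let
\[
W=R_\psi+Z+(0)+(\infty),
\]
a divisor of degree $3N$. Let $\omega$ be the rotation-invariant probability measure on the sphere. A chordal disc of radius $t\leq1$ has measure $t^2$, so $\int g_0(a,\cdot)\,d\omega=1/2$ for all $a$.

Take $w\notin\psi(W)$ and put $Y=\psi^*w$. For $y\in Y$, let $s(y)$ be the chordal distance from $y$ to the nearest other point of $Y+Z$. We claim that
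\begin{equation}\label{Step1}
D(Z)+D(Y)-2\la Y,Z\ra\geq2\sum_{y\in Y}\log s(y)-(2\log108+2+4\theta)N.
\end{equation}
This assertion is invariant under rotations. By averaging over the position of $\infty$, we may assume while proving it that $\sum_{x\in Y+Z}g_0(x,\infty)\leq N$. By (\ref{Affine}) and Cauchy's determinant formula, the left side of (\ref{Step1}) is
\[
-2\log\left|\det\left(\frac1{z-y}\right)_{z\in Z,\,y\in Y}\right|-2\sum_{x\in Y+Z}G(x).
\]
The last sum is at most $(1+2\theta)N$. Euclidean distances are at least chordal distances, so Lemma~\ref{Cauchy} applies with the radii $s(y)/3$. This proves (\ref{Step1}).

\medskip

Next we bound $s(y)$ from below. Let $\delta(y)$ be the largest $t\leq1$ for which the component of $\psi^{-1}(\{[\cdot,w]<t\})$ containing $y$ avoids $W$, and let $U$ be this component for $t=\delta(y)$. Then $\psi$ maps $U$ conformally onto the chordal disc, so $y$ is the only point of $Y+Z$ in $U$. For distinct $a,b\notin U$ we have
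\[
\frac{[y,a][y,b]}{[a,b]}\geq\frac{\delta(y)}{4\psi^\#(y)}.
\]
Indeed, rotate source and target so that $y=w=0$, and let $\beta$ be the inverse branch. Then $\beta/(1-\beta/b)$ is holomorphic and univalent on $|z|<\delta(y)$ and omits $a/(1-a/b)$, so the inequality is Koebe's quarter theorem.

One of the two antipodal points $0,\infty$ of $W$, call it $b$, satisfies $[y,b]\geq1/\sqrt2$. If $[y,a]\leq1/3$, then $[a,b]\geq[y,b]/2$. It follows that $s(y)\geq\min\{1/3,\ \delta(y)/(8\psi^\#(y))\}$. Since $\log^+x\leq\log x+\frac12x^{-2}$, we obtain
\[
\log s(y)\geq\log\delta(y)-\log8-\log\psi^\#(y)-\tfrac12\psi^\#(y)^{-2}.
\]
By (\ref{Fiber}) we have $-\sum_y\log\psi^\#(y)\geq D(Y)-4\theta N$, and also
\[
D(Y)+2\la Y,Z\ra=-nNL+\la\psi_*(R_\psi+2Z),w\ra\geq-nNL-8\theta N.
\]
Inserting these three estimates in (\ref{Step1}), and using $2\log864+2<16$, gives
\begin{equation}\label{Step2}
D(Z)\geq-nNL-(16+20\theta)N-\sum_{y\in Y}\Bigl(2\log\frac1{\delta(y)}+\psi^\#(y)^{-2}\Bigr).
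\end{equation}

\medskip

It remains to average over $w$. A change of variables gives
\[
\int\sum_{y\in Y}\psi^\#(y)^{-2}\,d\omega(w)=1.
\]
For the other term we count inverse branches, in the manner of \cite{FLM,Lyubich}. By the Riemann--Hurwitz formula, a component of the preimage of a disc on which $\psi$ has degree $e$ contains at least $e-1$ critical points, counted with multiplicity. If the component meets $W$, it therefore contains at least $e/2$ points of $W$. Hence
\[
\#\{y\in Y:\delta(y)<t\}\leq2\,\#\{x\in W:[\psi(x),w]<t\},
\]
where the right side is counted with multiplicity and has mean $6Nt^2$. Integrating against $dt/t$ over $(0,1)$ shows that $\sum_y\log(1/\delta(y))$ has mean at most $3N$. The proposition now follows from (\ref{Step2}).
\end{proof}

We can now prove Theorem~\ref{Uniform} over $\CC$.

\begin{proof}
Let $d^{n-1}<N\leq d^n$. Two applications of Lemma~\ref{Add} give
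\[
E_{d^n}+n(d^n-N)L-2Ld^n\leq E_N\leq-nNL+2Ld^n.
\]
Combine this with Proposition~\ref{Complex} and the bound $0<L\leq\kappa$.
\end{proof}

\subsection{Proof of Theorems~\ref{Uniform} and~\ref{Tree} over non-archimedean fields}

For the rest of this section $K$ is non-archimedean, with residue characteristic $p\geq0$. Inequality (\ref{Cocycle}) below, and its relation to inseparability, are due to Favre and Rivera-Letelier \cite{FRL25}.

\begin{lemma}\label{Wild}
For every type~II point $x\in\sP$,
\begin{equation}\label{Cocycle}
\rho(x)\geq\rho(\varphi(x))+\log\varphi^\#(x).
\end{equation}
Call $x$ \emph{wild} if this inequality is strict. If $x$ is wild, then $0<p\leq d$ and
\[
\rho(x)\leq\tfrac12\rho(\varphi(x))+\kappa,\qquad\rho(x)\leq2\kappa-\log\varphi^\#(x).
\]
In all cases, $\rho(x)\leq\rho(\varphi(x))+\kappa$.
\end{lemma}

\begin{proof}
Up to chordal isometries on both sides, a M\"obius transformation $\gamma$ has the form $z\mapsto az$ with $|a|\leq1$. Hence $\log\gamma^\#(\zeta)=-\rho(\gamma(\zeta))$. Choose $\gamma_1,\gamma_2$ sending $\zeta$ to $x$ and $\varphi(x)$, and put $f=\gamma_2^{-1}\circ\varphi\circ\gamma_1$. By the chain rule,
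\[
\log f^\#(\zeta)=\rho(\varphi(x))+\log\varphi^\#(x)-\rho(x).
\]
Since $f$ fixes $\zeta$, its reduction is nonconstant, of degree at most $d$. The number $f^\#(\zeta)$ is the Gauss norm of $f'$. It is at most $1$, with equality exactly when the reduction is separable. This proves (\ref{Cocycle}) and the assertion about $p$.

Suppose $x$ is wild, and put $r=e^{-\rho(x)}$. To prove the first bound we may assume $r<e^{-\kappa}$. After isometries of source and target, $x$ is the disc $|z|\leq r$ and $\varphi(0)=0$. By Lemma~\ref{Basic}(a), $|\varphi(z)|<1$ for $|z|<e^{-\kappa}$, so $\varphi=\sum_{l\geq1}c_lz^l$ there, with $|c_l|\leq e^{l\kappa}$. We have $e^{-\rho(\varphi(x))}=\max_l|c_l|r^l$. The reduction is inseparable, so this maximum is not attained at $l=1$, and it is at most $(e^\kappa r)^2$. This is the first bound. The second follows from it and (\ref{Cocycle}). The last assertion follows from the first bound if $x$ is wild, and from $\log\varphi^\#\leq\kappa$ if it is not.
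\end{proof}

We use the description of the energy pairing as an integral over a tree (compare \cite{BR,FRL06}). If $\lambda$ denotes length measure, then $g_0(x,y)=\lambda([\zeta,x]\cap[\zeta,y])$. For a positive Radon measure $\nu$, put
\[
m_\nu(x)=\nu\{y:x\in[\zeta,y]\},
\]
and write $m=m_\mu$ and $m_n=m_{\omega_n}$. The set $\{m_\nu>0\}$ is a countable union of finite trees, and contains $[\zeta,y)$ for every $y$ in the support of $\nu$. By Tonelli's theorem, $\iint g_0\,d\nu\,d\nu'=\int m_\nu m_{\nu'}\,d\lambda$ and $\int\rho\,d\nu=\int m_\nu\,d\lambda$. For probability measures we have $\la\nu,\nu'\ra=\la\nu-\mu,\nu'-\mu\ra$, in which the terms involving $h$ cancel. Therefore
\begin{equation}\label{TreePair}
\la\nu,\nu'\ra=\int(m_\nu-m)(m_{\nu'}-m)\,d\lambda.
\end{equation}
Let $Z$ be reduced of degree $N$, and put $k=m_Z$ and $t=(N-1)m$. Summing (\ref{TreePair}) over pairs of points gives $D(Z)=\int I\,d\lambda$, where
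\begin{equation}\label{Integrand}
\begin{aligned}
I&=k(k-1)-2(N-1)km+N(N-1)m^2\\
&=(k-t)(k-t-1)-(N-1)(m-m^2).
\end{aligned}
\end{equation}
Since $k$ takes nonnegative integer values,
\begin{equation}\label{Round}
(k-t)(k-t-1)\geq-\min(t,1/4).
\end{equation}

We now prove Theorem~\ref{Tree}.

\begin{proof}
Let $\Gamma_j=\{m_j>0\}$ be the tree spanned by $\zeta$ and $\varphi^{-j}(\zeta)$. By (\ref{OmegaPot}) and (\ref{TreePair}),
\begin{equation}\label{Close}
\int(m-m_j)^2\,d\lambda\leq2\theta d^{-j},\qquad\int_{[x,z]}(m-m_j)\,d\lambda\leq2\theta d^{-j}
\end{equation}
whenever $x\in[\zeta,z]$; the second integral equals $\la x,\omega_j\ra-\la z,\omega_j\ra$. On $\Gamma_j\smallsetminus\Gamma_{j-1}$ we have $m_j-m_{j-1}\geq d^{-j}$, so the first estimate gives $\lambda(\Gamma_j\smallsetminus\Gamma_{j-1})\leq4(d+1)\theta d^j$. As $\Gamma_0=\{\zeta\}$, it follows that $\lambda(\Gamma_n)\leq C_d\theta N$.

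On $\Gamma_n$, (\ref{Integrand}) and (\ref{Round}) give
\[
I\geq-Nm-\tfrac14\geq-Nm_n-N^2(m-m_n)^2-\tfrac12,
\]
so $\int_{\Gamma_n}I\,d\lambda\geq-Na_n-C_d\theta N$. Off $\Gamma_n$ we use $I\geq-2Nkm$. Apply the second estimate in (\ref{Close}) to the segment joining each point of $Z$ to $\Gamma_n$. This shows that the integral of $km$ off $\Gamma_n$ is at most $2\theta Nd^{-n}\leq2\theta$. Hence $E_N\geq-Na_n-C_d\theta N$.

For the upper bound, write $N=\sum_{j\leq n}c_jd^j$ in base $d$, and consider the divisor $Y=\sum_jc_j(\varphi^j)^*\zeta$ on $\sP$. Since $g$ is separately continuous, we can replace the points of $Y$ one at a time by points of $\PP^1(K)$, changing $D$ as little as we wish. Thus
\[
E_N\leq D(Y)=\la Y,Y\ra-\sum_{y\in Y}g(y,y)\leq\la Y,Y\ra-\sum_jc_jd^ja_j+2\theta N.
\]
By (\ref{OmegaPot}), $\la(\varphi^j)^*\zeta,(\varphi^l)^*\zeta\ra\leq2\theta d^{\min(j,l)}$, so $\la Y,Y\ra\leq C_d\theta N$. By Lemma~\ref{Wild}, $a_j\geq a_n-(n-j)\kappa$. Now (\ref{Digits}) gives $E_N\leq-Na_n+C_d\theta N$.
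\end{proof}

The non-archimedean case of Theorem~\ref{Uniform} is deduced as follows.

\begin{proof}
If $p=0$ or $p>d$, no point is wild, and so $a_n=\int\log(\varphi^n)^\#\,d\omega_n$. Applying (\ref{Der}) to $\varphi^n$ and using (\ref{OmegaPot}), we obtain
\begin{equation}\label{Tame}
|a_n-nL|\leq8\theta.
\end{equation}
In particular $0\leq L\leq\kappa$, and Theorem~\ref{Tree} gives the result.
\end{proof}

\subsection{Proof of Theorem~\ref{Main}(b) and (c)}

Lemma~\ref{Wild} suggests that along a random backward orbit, $\rho$ behaves like a random walk with drift $L$ that is reflected near $0$. We make this precise using Gordin's martingale method \cite{Gordin}.

\begin{proposition}\label{Walk}
If $L>0$, then $a_n=nL+O(1)$. If $L<0$, then $a_n=O(1)$. If $L=0$, then the limit defining $\sigma$ exists and $a_n/\sqrt n\to\sigma\sqrt{2/\pi}$.
\end{proposition}

\begin{proof}
Let $x_0=\zeta,x_1,x_2,\ldots$ be the Markov chain in which $x_j$ is chosen according to $d^{-1}\varphi^*x_{j-1}$. Then $x_j$ has law $\omega_j$, and $a_n=\EE\rho(x_n)$. If $\varphi$ is inseparable, every $x_j$ is wild, and Lemma~\ref{Wild} gives $\rho(x_j)\leq2\kappa$ by induction. So assume that $\varphi$ is separable.

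Let $\Lambda f(x)=d^{-1}\sum_{y\in\varphi^*x}f(y)$ be the transition operator, and define
\[
v=-\la R,\cdot\ra,\qquad u=\sum_{l\geq1}\Lambda^lv=-\sum_{l\geq1}d^{-l}\la(\varphi^l)_*R,\cdot\ra,\qquad\xi=v+u-u\circ\varphi.
\]
The series converges at each type~II point $x$, because $|g(a,x)|\leq\rho(x)+2\theta$. By (\ref{Tail}) it also converges in $L^6(\mu)$, and in $L^6(\omega_j)$ uniformly in $j$. We have $\Lambda\xi=\Lambda v+\Lambda u-u=0$. Thus $M_j=\sum_{l=1}^j\xi(x_l)$ is a martingale whose increments are bounded in $L^6$, and Burkholder's inequality gives
\[
\EE|M_n-M_j|^6=O\bigl((n-j)^3\bigr)\qquad(j<n).
\]

Put $T_j=\sum_{l=1}^j\log\varphi^\#(x_l)$. By (\ref{Der}),
\[
T_j=jL+M_j+\eta_j,\qquad\eta_j=(u+2h)(x_0)-(u+2h)(x_j).
\]
Also put $\eta_0'=0$ and $\eta_j'=2\kappa-\log\varphi^\#(x_j)\geq0$ for $j\geq1$. The variables $\eta_j$ and $\eta_j'$ are bounded in $L^6$. By Lemma~\ref{Wild},
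\begin{equation}\label{Reflect}
\max_{0\leq j\leq n}(T_n-T_j)\leq\rho(x_n)\leq\max_{0\leq j\leq n}(T_n-T_j+\eta_j').
\end{equation}
For the upper bound, take the last $j\in\{1,\ldots,n\}$ such that $x_j$ is wild, or $j=0$ if there is none.

If $L>0$, then (\ref{Reflect}) gives
\[
0\leq\rho(x_n)-T_n\leq\sum_{j\geq1}(\eta_j'-\eta_j-M_j-jL)^+.
\]
Since $(x-c)^+\leq x^6/c^5$ for $c>0$, the $j$th term has expectation $O(j^{-2})$. Hence $a_n=\EE T_n+O(1)=nL+O(1)$. If $L<0$, then
\[
\rho(x_n)\leq\eta_n'+\sum_{j<n}\bigl(\eta_j'+\eta_n-\eta_j+M_n-M_j-(n-j)|L|\bigr)^+,
\]
and in the same way $a_n=O(1)$.

Now let $L=0$. The maximum of $|\eta_j|+\eta_j'$ over $j\leq n$ has expectation $O(n^{1/6})$, and $\EE M_n=0$. So (\ref{Reflect}) gives
\begin{equation}\label{Max}
a_n=\EE\max_{j\leq n}(-M_j)+O(n^{1/6}).
\end{equation}
On $L^2(\mu)$, the operator $\Lambda$ is adjoint to composition with $\varphi$, so the functions $\xi\circ\varphi^j$ are orthogonal. By (\ref{Der}), $\log(\varphi^n)^\#-\sum_{j<n}\xi\circ\varphi^j$ is bounded in $L^2(\mu)$. Hence $\sigma$ exists and equals $\|\xi\|_{L^2(\mu)}$.

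We claim that $n^{-1}\sum_{j=1}^n\xi(x_j)^2\to\sigma^2$ in mean. For continuous $f$, put $f_l=l^{-1}\sum_{i<l}f\circ\varphi^i$. The sums of $f(x_j)$ and of $f_l(x_j)$ over $1\leq j\leq n$ differ by $O(l)$. Since $\omega_j\to\mu$, we get
\[
\limsup_{n\to\infty}\EE\Bigl|\frac1n\sum_{j=1}^nf(x_j)-\int f\,d\mu\Bigr|\leq\int\Bigl|f_l-\int f\,d\mu\Bigr|\,d\mu.
\]
The right side tends to $0$ as $l\to\infty$, by ergodicity. Now truncate the series for $u$, and replace each $g(a,\cdot)$ by $\min(g(a,\cdot),t)$. By (\ref{Tail}), this approximates $\xi$ by continuous functions in $L^2(\mu)$, and in $L^2(\omega_j)$ uniformly for $j\geq1$. The claim follows.

We also have $\EE\max_{1\leq j\leq n}|\xi(x_j)|=O(n^{1/6})=o(\sqrt n)$. This and the claim are the hypotheses of the martingale invariance principle \cite[Theorem~7.1.4]{EK}. It says that the process $M_{\lfloor ns\rfloor}/\sqrt n$, $0\leq s\leq1$, converges in law to $\sigma$ times a standard Brownian motion. By Doob's inequality, $\max_{j\leq n}|M_j|/\sqrt n$ is bounded in $L^2$, so the expected maxima converge too. The maximum of Brownian motion on $[0,1]$ has mean $\sqrt{2/\pi}$, and (\ref{Max}) completes the proof.
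\end{proof}

Theorem~\ref{Main}(c) follows at once from Theorem~\ref{Tree} and Proposition~\ref{Walk}. We now prove Theorem~\ref{Main}(b).

\begin{proof}
By Proposition~\ref{Walk} or (\ref{Tame}), the sequence $a_n$ is bounded. Since $\rho$ is lower semicontinuous and $\omega_n\to\mu$, we have $\int m\,d\lambda=\int\rho\,d\mu<\infty$. By (\ref{TreePair}), $\tau=\int(m-m^2)\,d\lambda$, which is finite. From (\ref{Integrand}), (\ref{Round}) and dominated convergence,
\[
E_N\geq-(N-1)\tau-\int\min(Nm,1)\,d\lambda=-\tau N+o(N).
\]

Conversely, let $\varepsilon>0$. By lower semicontinuity there is a continuous $f\leq g$ on $\sP\times\sP$ with $\int f(x,x)\,d\mu\geq\tau-\varepsilon$. Partition $\sP$ into finitely many Borel sets $P_l$ such that $f(x,y)\geq f(x,x)-\varepsilon$ for $x,y\in P_l$. Write $N\mu$ as a sum of probability measures $\nu_1,\ldots,\nu_N$, of which $\lfloor N\mu(P_l)\rfloor$ equal the normalized restriction of $\mu$ to $P_l$, for each $l$. Only $O_\varepsilon(1)$ of the $\nu_i$ are left over. Averaging $D$ against $\nu_1\times\cdots\times\nu_N$ and using $\la\mu,\mu\ra=0$ gives
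\[
E_N\leq\sum_{i\neq j}\la\nu_i,\nu_j\ra=-\sum_i\la\nu_i,\nu_i\ra\leq-(\tau-2\varepsilon)N+O_\varepsilon(1).\qedhere
\]
\end{proof}

\section{The term of order $N$}\label{Linear}

\subsection{Proof of Theorem~\ref{Main}(a)}

In this subsection $K$ is arbitrary, $L>0$, and implied constants may depend on $\varphi$. By Theorem~\ref{Uniform}, Theorem~\ref{Tree} and Proposition~\ref{Walk}, the sequence
\[
e_N=E_N/N+L\log_dN
\]
is bounded. We will show that it almost decreases when $N$ is multiplied by $d$, and that it varies slowly with $\log N$. Both facts rest on a way of removing points from a configuration. This comes from a Laplace expansion of the kind familiar from Sylvester's formulas for subresultants. Let $S_d(a)$ be the sum of the base $d$ digits of $a$.

\begin{lemma}\label{Split}
Let $a,b\geq1$, let $Y$ be a divisor of degree $b$, and let $Z$ be a reduced divisor of degree $a+b$. There is a divisor $A\leq Z$ of degree $a$ such that
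\[
D(A)+2\la A,Y\ra\leq D(Z)-E_b+4\theta bS_d(a)+2+2\log\binom{a+b}b.
\]
\end{lemma}

\begin{proof}
Following the base $d$ expansion of $a$, form a divisor $X$ of degree $a$ as a sum of $S_d(a)$ fibers $(\varphi^j)^*w$. By (\ref{Adj}) and (\ref{Select}), we can choose the points $w$ so that $\la X,Y\ra\leq1$. In particular $X$ and $Y$ are disjoint. By (\ref{Adj}) we also have $\la X,z\ra\geq-2\theta S_d(a)$ for all $z$.

Choose a coordinate in which $X$, $Y$ and $Z$ avoid $\infty$, and let $P_X,P_Y$ be the monic polynomials with zeros $X,Y$. The polynomials $T^iP_Y$ $(0\leq i<a)$ and $T^jP_X$ $(0\leq j<b)$ have determinant $\pm\Res(P_X,P_Y)$ with respect to the monomial basis. Evaluate them at the points of $Z$ and expand by Laplace's rule. With $V$ denoting a Vandermonde determinant, this gives
\[
V(Z)\Res(P_X,P_Y)=\sum_{\substack{A+B=Z\\ \deg A=a}}\pm V(A)V(B)\prod_{z\in A}P_Y(z)\prod_{z\in B}P_X(z).
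\]
For a term of largest absolute value, we deduce that
\[
D(A)+D(B)+2\la A,Y\ra+2\la B,X\ra\leq D(Z)+2\la X,Y\ra+2\log\binom{a+b}b.
\]
Here the terms $G$ from (\ref{Affine}) cancel: on each side, a point of $Z$, $X$ or $Y$ occurs with weight $2(a+b-1)$, $2b$ or $2a$ respectively. Now use $D(B)\geq E_b$ and the two properties of $X$.
\end{proof}

We also need an inequality of Markov type.

\begin{lemma}\label{Markov}
If $Z$ is a divisor of degree $N\geq2$ and $z\in Z$, then
\[
\inf_{\PP^1(K)}\la Z-z,\cdot\ra\geq\inf_{\PP^1(K)}\la Z,\cdot\ra-O(\log N).
\]
\end{lemma}

\begin{proof}
Move $z$ to $0$ by a chordal isometry, and choose $r\in|K^*|$ between $\frac12N^{-1/\alpha}$ and $N^{-1/\alpha}$. For $|x|\geq r$ we have $g(z,x)=O(\log N)$, which gives the required bound at $x$. For $|x|\leq r$, (\ref{Affine}) gives $\la Z-z,x\ra=-\log|P(x)|+(N-1)G(x)+c$, with $P$ a polynomial and $c$ a constant. On this disc $G$ oscillates by $O(r^\alpha)=O(1/N)$. The maximum principle for $P$ therefore extends the bound from $|x|=r$ to $|x|\leq r$.
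\end{proof}

\begin{proposition}\label{Mono}
There is a constant $C$ such that $e_{dN}\leq e_N+C(\log N)/N$ for all $N\geq2$.
\end{proposition}

\begin{proof}
Let $Y=\varphi_*R$, $b=2d-2$ and $n=N+b$. Choose $Z$ of degree $n$ with $D(Z)\leq E_n+1\leq E_N+1$. Lemma~\ref{Split} gives $A\leq Z$ of degree $N$ with
\begin{equation}\label{Avoid}
D(A)+2\la A,Y\ra\leq E_N+O(\log N).
\end{equation}
Since $D(A)\geq E_N$, it follows that $\la A,Y\ra\leq O(\log N)$. In particular $A$ contains no critical value.

Averaging over the $n$-point subsets of an $(n+1)$-point set gives $E_{n+1}\geq\frac{n+1}{n-1}E_n$. So for every $x\in\PP^1(K)$,
\[
2\la Z,x\ra=D(Z+x)-D(Z)\geq\frac{2E_n}{n-1}-1\geq-O(\log N).
\]
Applying Lemma~\ref{Markov} $b$ times, we get $\la A,Y\ra\geq-O(\log N)$. Then (\ref{Avoid}) gives $D(A)\leq E_N+O(\log N)$. Finally, by (\ref{Pull}),
\[
E_{dN}\leq D(\varphi^*A)\leq dE_N-dNL+O(\log N),
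\]
and we divide by $dN$.
\end{proof}

\begin{proposition}\label{Slow}
Let $M=d^k$ and $N=qM$, with integers $k\geq0$ and $q\geq2$. Then $e_{N+b}-e_N=O((\log q)/q)$ for $0\leq b\leq M$, uniformly in $k$, $q$ and $b$.
\end{proposition}

\begin{proof}
Choose $Z$ of degree $N+M$ with $D(Z)\leq E_{N+M}+1$. Put $t=\alpha^{-1}\log q$, and consider the continuous function
\[
f(w)=\sum_{z\in Z}\min\bigl(g(\varphi^k(z),w),t\bigr).
\]
By (\ref{Adj}) and (\ref{Tail}), $\int f\,d\mu\geq-C(N+M)/q$. We can thus fix $w\in\PP^1(K)$ with $f(w)\geq-O(M)$. Let $Y=(\varphi^k)^*w$. Every $A\leq Z$ of degree $N$ satisfies
\[
\la A,Y\ra=\sum_{z\in A}g(\varphi^k(z),w)\geq f(w)-Mt\geq-O(M\log q).
\]
We have $S_d(N)=S_d(q)=O(\log q)$, $\log\binom{N+M}M=O(M\log q)$ and $E_M=-kML+O(M)$. Lemma~\ref{Split} therefore gives
\[
E_N\leq E_{N+M}+kML+O(M\log q).
\]
On the other hand, by Lemma~\ref{Add},
\[
E_{N+M}+k(M-b)L-2LM\leq E_{N+b}\leq E_N-kbL+2LM.
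\]
Together these show that $E_{N+b}-E_N=-kbL+O(M\log q)$. Since
\[
(N+b)\log_d(N+b)-N\log_dN=kb+O(M\log q),
\]
we get $(N+b)e_{N+b}-Ne_N=O(M\log q)$. The result follows because $e_{N+b}$ is bounded.
\end{proof}

We can now finish the proof of Theorem~\ref{Main}.

\begin{proof}
Fix $N\geq2$. The sequence $(e_{d^jN})_{j\geq0}$ is bounded, and by Proposition~\ref{Mono} its positive increments have sum $O((\log N)/N)$. So it converges, and
\begin{equation}\label{Limit}
\lim_{j\to\infty}e_{d^jN}\leq e_N+O((\log N)/N).
\end{equation}
Define $f_n(x)=e_{\lfloor xd^n\rfloor}$ for $1\leq x\leq d$. We have just shown that $f_n$ converges at each point of the form $qd^{-l}$. By Proposition~\ref{Slow}, for $n\geq l\geq1$ the oscillation of $f_n$ on each interval $[qd^{-l},(q+1)d^{-l}]\subset[1,d]$ is $O(ld^{-l})$. Hence $f_n$ converges uniformly to a continuous function $f$. Since $f_n(d)=f_{n+1}(1)$, we have $f(d)=f(1)$.

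Let $\Phi$ be the continuous function of period $1$ with $\Phi(\log_dx)=f(x)$. Uniform convergence says that $e_N=\Phi(\log_dN)+o(1)$. The limit in (\ref{Limit}) is $\Phi(\log_dN)$, so (\ref{Limit}) gives (\ref{MainIneq}). This proves (a). The first assertion of the theorem follows from (a), (b) and (c).
\end{proof}

\subsection{Examples}\label{Examples}

For any divisor $A$, the function $\la A,\cdot\ra$ is superharmonic off the support of $\mu$. By the minimum principle, $E_N$ can be computed using only points of that support.

\begin{example}
Let $K=\CC$ and $\varphi(T)=T^2-2$. The support of $\mu$ is $[-2,2]$, where $g(z,w)=-\log|z-w|$. The known expansion of the minimal energy of an interval \cite{Brauchart} gives
\[
E_N=-N\log N-N\log2-\tfrac14\log N+O(1).
\]
Thus $\Phi=-\log2$, and the last term of (\ref{MainIneq}) cannot be replaced by $o(\log N)$.
\end{example}

\begin{example}
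Let $K$ be non-archimedean and $\varphi(T)=(T^2-T)/c$, with $0<|c|<1$; compare \cite[Remark~4.3]{Benedetto}. Put $\ell=-\log|c|$. The support of $\mu$ is the set of ends of a binary tree rooted at $\zeta$, with edges of length $\ell$. On this support $\varphi^\#=1/|c|$, so $L=\ell$.

At level $j\geq1$ there are $2^j$ edges. On each of them $m=2^{-j}$, and the values of $k$ in (\ref{Integrand}) add up to $N$. The sum of the numbers $k(k-1)$ is smallest when these values are as equal as possible. This can be arranged at all levels at once: label the edges of level $j$ compatibly by the residues modulo $2^j$, and send the $i$th point through the edges labelled $i$, for $0\leq i<N$. Hence
\[
E_N=2\ell\sum_{j\geq1}\sum_{i<N}\bigl(\lfloor i/2^j\rfloor-i/2^j\bigr)=-2\ell\sum_{i<N}S_2(i).
\]
Delange \cite{Delange} showed that the last sum is $\frac12N\log_2N+N\Psi(\log_2N)$, with $\Psi$ continuous, of period $1$, and nowhere differentiable. So $\Phi=-2\ell\Psi$ is nowhere differentiable.
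\end{example}

\begin{example}
Let $K=\CC_2$ and $\varphi(T)=3T^2-2T^3$. Then $R=(0)+(1)+2(\infty)$ and $\varphi_*R=R$. The fixed point $1/2$ has multiplier $3/2$, so it is repelling and lies in the support of $\mu$. For $z,w\in K$ with bounded orbits, the definition of $g$ gives $g(z,w)=-\log|z-w|+\frac12\log2$ and $g(z,\infty)=0$. Thus $v=-\la R,\cdot\ra$ satisfies $v(1/2)=\log2$, and evaluating (\ref{Der}) at $1/2$ shows that $L=0$.

In the notation of the proof of Proposition~\ref{Walk}, we have $u=v/2$ and $\xi=(3v-v\circ\varphi)/2$. Hence $\sigma\geq\|v\|_{L^2(\mu)}$, which is positive because $v$ is continuous and nonzero at $1/2$. For this polynomial, $-E_N$ has exact order $N\sqrt{\log N}$.
\end{example}

\end{document}
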